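# Cores of dominated forms: a proof with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Wirth, published in joint work with Lenz and Schmidt, transfers form cores from a dominating quadratic form to a dominated one. The known proof rests on an approximation lemma obtained from the Banach–Saks theorem. We replace that lemma by a short computation with one test function. The proof uses no sequences and no compactness, and it gives a sharp inequality.

We also settle a discrepancy between the two versions of the theorem. The journal version assumes the first Beurling–Deny criterion, while the 2016 preprint asserts that it is automatic. We show that the statement is false if the criterion is simply omitted, but remains true if one assumes only that the domain of the dominating form is a sublattice.

## 1. Setting and results

### Definitions

We use the setting of [W]. Let $K$ be a real Hilbert space, ordered by a self-dual cone $K_+$. Write $g^+$ for the metric projection of $g$ onto $K_+$, and put $g^-=(-g)^+$ and $|g|=g^++g^-$. The cone is assumed to be an *isotone projection cone*: $g\le k$ implies $g^+\le k^+$.

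Besides this assumption we need two facts about the order, both obvious when $K=L^2$:

* $g=g^+-g^-$ and $\langle g^+,g^-\rangle=0$ (Moreau's decomposition [M]). In particular, $g\le g^+$.
* If $0\le g\le k$, then $\|g\|^2\le\langle g,k\rangle$, so $\|g\|\le\|k\|$.

Let $H$ be a real or complex Hilbert space and $S\colon H\to K_+$ a map. Call $f,f'\in H$ *paired* if $\langle f,f'\rangle=\langle Sf,Sf'\rangle$. We assume that $S$ is a *symmetrization* [HSU]:

* **(S1)** $|\langle f,f'\rangle|\le\langle Sf,Sf'\rangle$ and $\|Sf\|=\|f\|$ for all $f,f'\in H$.
* **(S2)** For $h\in H$ and $v\in K_+$ there is $f\in H$ paired with $h$ such that $Sf=v$.

Forms are densely defined, symmetric and bounded below, and we write $a(f)=a(f,f)$. A form $a$ in $H$ is *dominated* by a form $b$ in $K$ if:

* **(D1)** $S(D(a))\subset D(b)$.
* **(D2)** For $h\in D(a)$ and $v\in D(b)$ with $0\le v\le Sh$, there is $f\in D(a)$ paired with $h$ such that $Sf=v$.
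* **(D3)** $b(Sh,Sf)\le\operatorname{Re}a(h,f)$ for all paired $h,f\in D(a)$.

A subspace $D_a\subset D(a)$ is an *ideal* if $f\in D(a)$, $f'\in D_a$ and $Sf\le Sf'$ imply $f\in D_a$. Ideals of $D(b)$ are defined in the same way, with $|\cdot|$ in place of $S$.

The form $b$ satisfies the *first Beurling–Deny criterion* (in [W], it is called *positive*) if:

* **(BD)** $g^+\in D(b)$ and $b(g^+,g^-)\le0$ for all $g\in D(b)$.

Equivalently, $|g|\in D(b)$ and $b(|g|)\le b(g)$ for all $g\in D(b)$.

**Standing hypotheses.** The forms $a$ and $b$ are closed, $a$ is dominated by $b$, and $D_a\subset D(a)$ and $D_b\subset D(b)$ are ideals with
$$
D_b\cap S(D(a))\subset S(D_a). \tag{C}
$$

Adding the same multiple of the inner product to both forms changes neither these hypotheses, nor (BD), nor the cores. We therefore assume $a(f)\ge\|f\|^2$ and $b(g)\ge\|g\|^2$. The form norms are then $\|f\|_a=a(f)^{1/2}$ and $\|g\|_b=b(g)^{1/2}$.

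### The theorem

**Theorem 1.** *Assume the standing hypotheses and (BD). If $D_b$ is a core for $b$, then $D_a$ is a core for $a$.*

*More precisely, whether or not $D_b$ is a core, every $h\in D(a)$ that is $a$-orthogonal to $D_a$ satisfies*
$$
\|h\|\le\|Sh-w\|_b\qquad\text{for all }w\in D_b. \tag{1}
$$

The first assertion is the main theorem of Wirth [W, Theorem 3.2] and of Lenz, Schmidt and Wirth [LSW1, Theorem 2.3].

**The hypothesis (BD).** It is assumed explicitly in [LSW1]. In [W] it is used in the proof but omitted from the statement, because [W, Corollary 2.37] claims that it follows from domination. That derivation is circular. It invokes the implication (iii)⇒(i) of Theorem 2.34, whose proof applies Lemma 2.14 and Corollary 2.29, and both of these assume (BD).

Theorem 3 below shows that the statement with (BD) simply omitted is false. Theorem 1 is thus the correct form of the result, in the full abstract setting of [W]. The dominating forms in the applications of [W] all satisfy (BD).

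### Previous proofs

The simplest proof I know of is that of [LSW1], a streamlined version of the one in [W]. It has four steps.

1. For $h$ orthogonal to $D_a$ and $u=Sh$, domination gives $b(u,v)\le0$ whenever $v\in D_b$ and $0\le v\le u$.
2. A lemma gives $\|g\wedge k\|_b^2\le\|g\|_b^2+\|k\|_b^2$. Hence, for a sequence $w_n\in D_b$ converging to $u$, the truncations $u\wedge w_n^+$ are bounded in form norm.
3. By the Banach–Saks theorem, the Cesàro means of a subsequence converge in form norm.
4. A second convergence argument, in $K$ or almost everywhere, identifies the limit as $u$. One then passes to the limit in step 1.

One can substitute weak compactness for Banach–Saks, but one must still bound the truncations, extract a limit and identify it.

### What is new

The proof in Section 2 keeps step 1 and removes steps 2–4. The test function is the same truncation $u\wedge w^+$, but we never show that it approximates $u$ in form norm. Instead we estimate $u$ directly, in the manner of the classical energy proof of the weak maximum principle. This gives the new inequality (1) and does not even use that $b$ is closed.

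Two further results clarify the role of (BD). Neither is needed for Theorem 1.

**Theorem 2.** *Assume the standing hypotheses, and that $g^+\in D(b)$ for every $g\in D(b)$. If $D_b$ is a core for $b$, then $D_a$ is a core for $a$.*

**Theorem 3.** *There are forms and ideals satisfying the standing hypotheses for which $D_b$ is a core for $b$ but $D_a$ is not a core for $a$.*

So the statement printed in [W] holds whenever $D(b)$ is a sublattice of $K$, and can fail otherwise. It also holds with no additional hypothesis if domination is understood as domination of the semigroups (see the Appendix).

## 2. Proof of Theorem 1

By (BD) and the Cauchy–Schwarz inequality, every $g\in D(b)$ satisfies
$$
b(g^+)\le b(g,g^+),\qquad\text{and hence}\qquad \|g^+\|_b\le\|g\|_b. \tag{2}
$$

Let $h\in D(a)$ be $a$-orthogonal to $D_a$, and put $u=Sh\in D(b)$. As in [W],
$$
b(u,v)\le0\qquad\text{whenever }v\in D_b\text{ and }0\le v\le u. \tag{3}
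$$
Indeed, (D2) gives $f\in D(a)$ paired with $h$ such that $Sf=v$. By (C) and the ideal property, $f\in D_a$. So (D3) gives $b(u,v)\le\operatorname{Re}a(h,f)=0$.

Now let $w\in D_b$, and define two elements of $D(b)$ by
$$
e=(u-w)^+,\qquad v=(u-e)^+ .
$$
Since $u-e\le u$ and $u-e\le w$, we have $0\le v\le u$ and $v\le w^+\le|w|$. Thus $v\in D_b$, and (2) and (3) give
$$
b(v)\le b(u-e,v)\le-b(e,v).
$$
Therefore $b(v+e)=b(v)+2b(e,v)+b(e)\le b(e)$. Since $0\le u\le v+e$, it follows that
$$
\|h\|=\|u\|\le\|v+e\|\le\|v+e\|_b\le\|e\|_b\le\|u-w\|_b .
$$
This is (1). If $D_b$ is a core, the right-hand side can be made arbitrarily small, so $h=0$. Hence $D_a$ is dense in the Hilbert space $(D(a),a)$. ∎

**Remarks.**

(a) The constant in (1) is optimal. Equality holds for $H=K=\mathbb R$, $S=|\cdot|$, $a(t)=b(t)=t^2$ and $D_a=D_b=\{0\}$.

(b) In [LSW1], $b$ may be a real form on a complex $L^2$-space. To recover that version, restrict $b$ to real-valued functions. The real-valued elements of $D_b$ form a dense ideal of the restricted domain, because $|\operatorname{Re}g|\le|g|$ and $\|\operatorname{Re}g\|_b\le\|g\|_b$.

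## 3. Proof of Theorem 2

Inequality (2) is no longer available. We use Baire's theorem and a symmetry of the truncation instead.

Let $h$ and $u$ be as in Section 2. The proof of (3) did not use (BD), so (3) still holds. Define $T\colon D(b)\to D(b)$ by
$$
Tg=g^+-(g-u)^+ .
$$
Isotonicity gives $0\le Tg\le g^+$, and Moreau's decomposition gives
$$
Tg+T(u-g)=u. \tag{4}
$$
In particular, $Tg\le u$. For $w\in D_b$ the ideal property gives $Tw\in D_b$, so by (3),
$$
b(u,Tw)\le0\qquad(w\in D_b). \tag{5}
$$

Suppose that $g_n\to g$ in $D(b)$ and $\|Tg_n\|_b\le N$ for all $n$. Metric projections are continuous, so $Tg_n\to Tg$ in $K$. Thus $Tg$ is the only weak cluster point of the bounded sequence $(Tg_n)$ in the Hilbert space $D(b)$. Consequently
$$
Tg_n\rightharpoonup Tg\ \text{ in }D(b),\qquad \|Tg\|_b\le N. \tag{6}
$$

The sets $F_N=\{g\in D(b):\|Tg\|_b\le N\}$, $N\in\mathbb N$, are therefore closed, and they cover $D(b)$. By Baire's theorem, some $F_N$ has nonempty interior.

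Since $D_b$ is dense, we can choose $g\in D_b$ in that interior, and then $w_n\in D_b$ with $w_n\to u-g$. For large $n$ we have $u-w_n\in F_N$. By (4), (5) and (6),
$$
b(u)=b(u,Tw_n)+b(u,T(u-w_n))\le b(u,T(u-w_n))\longrightarrow b(u,Tg)\le0 .
$$
Hence $u=0$, and so $h=0$. ∎

## 4. Proof of Theorem 3

**The spaces.** Let $E$ be the real Hilbert space $\ell^2(\mathbb N)$, with coordinate functionals $\pi_j$. Choose a countable dense set $X\subset E$ and weights $m(x)>0$ with
$$
\sum_{x\in X}m(x)\,(1+\|x\|_E^2)\le\tfrac12 .
$$
Let $H=K$ be the real space $\ell^2(X,m)$ with its usual order, and let $Sf=|f|$. Let $Z=\ell^2(X)\subset K$ be the unweighted space.

**The forms.** Let $D(b)$ consist of the functions on $X$ of the form
$$
g(x)=\xi(x)+c+\langle y,x\rangle_E,\qquad \xi\in Z,\ c\in\mathbb R,\ y\in E .
$$
Call $\alpha_g=c+\langle y,\cdot\rangle_E$ the *affine part* of $g$.

Every $p\in E$ is the limit of a sequence of distinct points $x_n\in X$. Along such a sequence $\xi(x_n)\to0$, so $\alpha_g(p)=\lim_n g(x_n)$. Hence $g$ determines $\xi$, $c$ and $y$. Moreover, for $g,w\in D(b)$,
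$$
g\ge0\ \Rightarrow\ \alpha_g\ge0\text{ on }E,
\qquad
|g|\le|w|\ \Rightarrow\ |\alpha_g|\le|\alpha_w|\text{ on }E. \tag{7}
$$

Define
$$
b(g)=\|\xi\|_Z^2+c^2+\|y\|_E^2 ,
$$
and let $a$ be the restriction of $b$ to $D(a)=Z\oplus\mathbb R1$. The choice of $m$ gives $\|g\|_K^2\le b(g)$. Both domains are complete in the form norm and contain all finitely supported functions. So both forms are closed and densely defined.

**Domination.** Let $f=\xi+c\in D(a)$.

(D1) We have $\big||f|-|c|\big|\le|\xi|$. Hence $|f|\in D(a)\subset D(b)$, with affine part $|c|$.

(D2) Let $v\in D(b)$ with $0\le v\le|f|$. By (7), $\alpha_v$ is nonnegative on $E$, hence constant. So $v\in D(a)$. The function $v\operatorname{sgn}f$ has modulus $v$ and is paired with $f$. If $c=0$, its modulus is at most $|\xi|$, so it lies in $Z$. If $c\ne0$, it differs from $(\operatorname{sgn}c)\,v$ at only finitely many points. In both cases it lies in $D(a)$.

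(D3) Let $f'=\xi'+c'\in D(a)$ be paired with $f$. Then $ff'=|f||f'|$ pointwise, and taking a limit along distinct points gives $cc'=|c||c'|$. Expanding both sides now shows that
$$
(f-c)(f'-c')\ge(|f|-|c|)(|f'|-|c'|)
$$
pointwise. Summing over $X$ and adding $cc'=|c||c'|$ gives $a(f,f')\ge b(|f|,|f'|)$.

**The ideals.** Put
$$
D_a=Z,\qquad D_b=Z+\operatorname{span}\{1+\pi_j:j\in\mathbb N\}.
$$
The space $D_a$ is a proper closed ideal of $D(a)$, so it is **not a core** for $a$.

For $w\in D_b$, the affine part is a finite sum $\alpha_w=\sum_jt_j(1+\pi_j)$. It is therefore either zero or nonconstant. Three properties remain to be checked.

* *$D_b$ is an ideal.* Let $g\in D(b)$ and $w\in D_b$ with $|g|\le|w|$. By (7), $\alpha_g$ vanishes on the zero set of $\alpha_w$, which is either $E$ or an affine hyperplane. So $\alpha_g$ is a scalar multiple of $\alpha_w$, and $g\in D_b$.

* *Condition (C) holds.* If $w\in D_b$ and $w\ge0$, then $\alpha_w$ is constant by (7), hence zero. So $w\in Z$, and $w=|w|\in S(D_a)$.

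* *$D_b$ is a core for $b$.* We have
$$
b\Big(\frac1n\sum_{j=1}^n(1+\pi_j)-1\Big)=\frac1n .
$$
So the closure of $D_b$ contains $Z$, the constant $1$, and therefore every $\pi_j$. It is thus all of $D(b)$. ∎

## Appendix. Domination of semigroups

Let $A$ and $B$ be the operators associated with closed forms $a$ and $b$, normalized as in Section 1. Suppose that
$$
S(e^{-tA}f)\le e^{-tB}Sf\qquad(f\in H,\ t>0). \tag{8}
$$
Then (D1)–(D3) and (BD) all hold, so Theorem 1 needs no further assumption on $b$. This implication is known [O, MVV, LSW2]. We include a direct proof for completeness.

Put $a_t(f,f')=t^{-1}\langle f-e^{-tA}f,f'\rangle$, and define $b_t$ in the same way. These forms are nonnegative. By the spectral theorem, as $t\downarrow0$, $a_t(f)$ increases to $a(f)$ if $f\in D(a)$ and to $\infty$ otherwise. The same holds for $b_t$.

By (S1) and (8),
$$
b_t(Sf,Sf')\le\operatorname{Re}a_t(f,f')\qquad\text{for paired }f,f'\in H. \tag{9}
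$$
Letting $t\downarrow0$ gives (D1), by taking $f'=f$, and then (D3).

By (S2), $S$ maps onto $K_+$, so (8) shows that $e^{-tB}$ preserves $K_+$. Hence $b_t(g^+,g^-)\le0$, and so $b_t(g^+)\le b_t(g)$. Letting $t\downarrow0$ gives (BD).

For (D2), let $h\in D(a)$, $u=Sh$, and $v\in D(b)$ with $0\le v\le u$. By (S2), choose $f,f'\in H$, each paired with $h$, such that $Sf=v$ and $Sf'=u-v$. Expanding and using (S1),
$$
\|h-f-f'\|^2=2\operatorname{Re}\langle f,f'\rangle-2\langle v,u-v\rangle\le0 .
$$
So $h=f+f'$, and $f$ and $f'$ are paired. By (9),
$$
a(h)\ge a_t(h)\ge a_t(f)+2b_t(v,u-v).
$$
The last term converges as $t\downarrow0$. Thus $a_t(f)$ stays bounded, and $f\in D(a)$. ∎
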